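# Bayes optimality of BIC-type selection with correlated designs and unknown variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order Bayes risk of BIC-type variable selection with unknown variance, for every design satisfying a sparse Riesz condition. The number of regressors may be any fixed power of the sample size $n$. The risk does not depend on the design. It undergoes a sharp transition when the expected number of signals is of order $n\log\log n/\log n$, and a simple correction of the penalty removes this transition. This settles a conjecture of Frommlet, Chakrabarti, Murawska and Bogdan and extends their theory beyond orthogonal designs. We also strengthen their theorem on the Benjamini–Hochberg and step-down procedures to a necessary and sufficient condition.

## 1. Introduction

Consider the model
$$Y=X\beta+\sigma\xi,\qquad X\in\mathbb R^{n\times m},\qquad \xi\sim N(0,I_n).$$
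The $\beta_i$ are independent of each other and of $\xi$. Each is zero with probability $1-p$ and otherwise has law $\nu$, where $\nu(\{0\})=0$. Write $S=\operatorname{supp}\beta$ and $k=mp$.

A selector $\hat S$ makes $\mathrm{FN}=|S\setminus\hat S|$ false negatives and $\mathrm{FP}=|\hat S\setminus S|$ false positives. Its risk is $R=E\,\mathrm{FN}+\delta\,E\,\mathrm{FP}$. Let $R^*$ be the least risk among all selectors, including those that know $p,\nu,\sigma$. Following [1], a selector is *asymptotically Bayes optimal under sparsity* (ABOS) if $R/R^*\to1$.

### Previous results

Frommlet, Chakrabarti, Murawska and Bogdan [5] proved the following for a fixed, general $\nu$.

* The Benjamini–Hochberg (BH) and step-down (SD) procedures are ABOS at suitable levels $\alpha$. Outside extreme sparsity they require $n\le m^{O(1)}$ and $\log\log m=o(|\log p\alpha|)$ (Theorem 2.5). See also the journal paper [4].
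* For orthogonal $X$ and known $\sigma$, the criteria mBIC1, mBIC2 and mBIC3 are ABOS (Theorem 3.2).
* For orthogonal $X$ and unknown $\sigma$, mBIC is ABOS when $k=n^{o(1)}$ (Theorem 3.3).

They conjectured that Theorem 3.2 holds for unknown $\sigma$, and that the theory extends to identifiable designs with $m>n$. The survey [2] states ABOS of these criteria only for orthogonal designs.

Later ABOS results concern sequence models. They include oracle inequalities for BH [10], ABOS of the Gavrilov–Benjamini–Sarkar procedure [6], and ABOS under a known one-factor covariance with Gaussian signals [7]. For correlated regression, BIC-type criteria are consistent under minimum signal conditions [3, 11]. In the rare and weak signal model, optimal Hamming rates are known up to logarithmic factors [8, 9].

### What is new

1. Theorem 1 gives the risk, with its exact leading constant, for correlated designs with $m\gg n$ and unknown $\sigma$.
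2. Corollaries 2 and 3 characterize the ABOS penalties. For unknown $\sigma$, the range of optimality grows from $k=n^{o(1)}$ to $k\log(m/k)=o(n)$. This is new even for orthogonal designs.
3. Theorem 4 removes the side conditions of [5, Theorem 2.5] and proves its converse.

## 2. Results

Let $\mathrm{RSS}_M$ be the residual sum of squares of the model $M\subset\{1,\dots,m\}$, and let $\operatorname{pen}(\ell)=\lambda_1+\dots+\lambda_\ell$. We study any measurable minimizer $\hat S$, over $|M|\le L$, of
$$n\log \mathrm{RSS}_M+\operatorname{pen}(|M|)\quad(\sigma\text{ unknown}),\qquad\text{or}\qquad \mathrm{RSS}_M/\sigma^2+\operatorname{pen}(|M|)\quad(\sigma\text{ known}).$$

We let $n\to\infty$ and assume the following, with fixed positive constants $\rho,\kappa,K,\gamma,C$ and $A\ge1$.

**(A1)** $\sigma$ and $\nu$ are fixed, and $\nu([-h,h])\sim\rho h$ as $h\downarrow0$.

**(A2)** $p\to0$, $\liminf k>0$, and $m\le n^A$.

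**(A3)** The columns of $X$ have norm $\sqrt n$ and satisfy the sparse Riesz condition of [12]:
$$\kappa\|u\|^2\le\|Xu\|^2/n\le K\|u\|^2\quad\text{whenever }|\operatorname{supp}u|\le N.$$
Here $N$ is an integer with $n^\gamma\le N\le n$ and $k=o(N)$.

**(A4)** $2k\le L\le N/2$, $L/\log n\to\infty$, and $L\log(e+m/L)=o(n)$.

**(A5)** With $h_\ell=\log(nm^2/\ell^2)$, uniformly over indices up to $\min(L,m)$,
$$(1-o(1))h_\ell\le\lambda_\ell\le C\log n,\qquad |\lambda_{\ell+1}-\lambda_\ell|\le C\Big(\frac1\ell+\frac{\log n}n\Big).$$

The ratio $K/\kappa$ is arbitrary, so columns may be strongly correlated. Orthogonal designs satisfy (A3) with $N=n$.

As another example, take independent centered Gaussian rows with a common covariance whose spectrum is bounded away from $0$ and $\infty$, and normalize the columns. By standard singular value bounds, the Riesz inequalities hold with probability tending to one if $N\log(e+m/N)=o(n)$. Admissible $N$ and $L$ then exist whenever $k\log(m/k)=o(n)$, and our results apply conditionally on $X$.

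If the columns are centered, an intercept may be fitted in every model, as in [5]. This removes one residual degree of freedom and does not affect the proofs.

Put $\tau=1-k/n$ if $\sigma$ is unknown and $\tau=1$ if it is known. With $\bar\Phi$ the standard normal tail, define
$$t=\log\frac n{p^2},\qquad \lambda=\tau\lambda_{\lceil k\rceil},\qquad a=\rho\sigma k\sqrt{\lambda/n},\qquad b=2m\bar\Phi(\sqrt\lambda).$$

**Theorem 1.** Under (A1)–(A5),
$$E\,\mathrm{FN}=a+o(a+b),\qquad E\,\mathrm{FP}=\omega_nb+o(a+b).$$
Here $\omega_n$ is bounded away from $0$ and $\infty$, and $\omega_n\to1$ if $k\to\infty$.

**Corollary 2.** Assume also that $\delta$ is bounded above and $\log\delta=o(\log n)$. Then $R^*\sim\rho\sigma k\sqrt{t/n}$, and $\hat S$ is ABOS if
$$\lambda/t\to1\quad\text{and}\quad \lambda-t+2\log t\to\infty. \tag{1}$$
For fixed $\delta$, condition (1) is also necessary.

**Corollary 3.** Assume (A1)–(A4), let $\sigma$ be unknown, and fix $\delta>0$ and $c_0\in\mathbb R$. Then:

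| Criterion | Penalty | ABOS if and only if |
|---|---|---|
| mBIC | $\lambda_\ell=h_1+c_0$ | $\log k=o(\log n)$ |
| mBIC1 | $\lambda_\ell=h_\ell-\log h_\ell+c_0$ | $\frac kn\log n-\log\log n\to-\infty$ |
| mBIC2 | $\lambda_\ell=h_\ell+c_0$ | $\frac kn\log n-2\log\log n\to-\infty$ |
| mBIC3 | $\operatorname{pen}(\ell)=\ell(h_\ell+c_0)$ | $\frac kn\log n-2\log\log n\to-\infty$ |
| corrected mBIC2 | $\lambda_\ell=\frac n{n-\ell}(h_\ell+c_0)$ | always |

Moreover, if $\frac kn\log n-2\log\log n\to x\in\mathbb R$, then mBIC2 satisfies
$$\frac R{R^*}\to1+\frac{\delta}{\rho\sigma}\sqrt{\frac2\pi}\;e^{(x-c_0)/2}.$$

The restrictions on $L$ in [5, Theorem 3.3] imply (A4) and $k\log n=o(n)$. Under those restrictions the unknown-variance conjecture is therefore true. It does not hold on the full sparsity range of [5, Theorem 3.2]. For example, with $m=n-1$ and $p=(\log n)^{-1/2}$, mBIC1–mBIC3 all fail for every $L$ satisfying (A4). The corrected criterion remains ABOS there.

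Our last result concerns the sequence model $Z_i=\sqrt n\beta_i/\sigma+\xi_i$, $i\le m$, with fixed $\nu$ and fixed, known $\sigma$. BH and SD are the step-up and step-down procedures that compare the ordered two-sided p-values with $\alpha\ell/m$. Put $f=(1-p)/p$ and $t_\delta=\log(n\delta^2f^2)$. We use the standing assumptions of [5]:

**(S)** $\liminf\delta f>0$ and $t_\delta/n\to C_0\in[0,\infty)$. The law $\nu$ has a positive bounded density near $\pm\sigma\sqrt{C_0}$. If $C_0=0$, this density has positive one-sided limits at $0$.

**Theorem 4.** Let $m,n\to\infty$ and assume (S), $p\le1/2$, $\liminf mp>0$ and $\limsup\alpha<1$. Then each of BH and SD is ABOS if and only if
$$2\log\frac1{p\alpha}\sim t_\delta\quad\text{and}\quad\alpha\delta\sqrt{n/t_\delta}\to0. \tag{2}$$

**Method.** We compare $\hat S$ with an oracle that tests each variable while knowing the status of all the others. The difficulty is that selection errors can interact through correlations. We show that any substantial group of interacting errors has a short description. An entropy inequality, combined with the optimality of $\hat S$, rules out such descriptions.

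The use of a graph of large correlations is inspired by [8, 9]. Lemma 11 is a variant of Maurey's random sparsification. The regression results concern exact minimizers, and we make no claim about computing them.

Throughout, $c,C$ denote positive constants that may change from line to line, and $n$ is sufficiently large.

## 3. A lower bound for all selectors

Both models have the form $y=\sum_ix_i\theta_i+\xi$ with unit vectors $x_i$ and $\theta_i=\sqrt n\beta_i/\sigma$.

**Lemma 5.** Let $p\le1/2$ and $h\to\infty$. If a selector has $E\,\mathrm{FP}\le me^{-h^2/2}$, then for every fixed $\eta\in(0,1)$,
$$E\,\mathrm{FN}\ge(1-o(1))\,k\,\nu\big(|\beta|\le(1-\eta)\sigma h/\sqrt n\big).$$

*Proof.* Condition on the coefficients other than $\theta_i$, and let $\alpha_i$ be the probability of selecting $i$ when $\theta_i=0$. By the Neyman–Pearson lemma, the selection probability when $|\theta_i|\le(1-\eta)h$ is at most
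$$\psi(\alpha_i):=\bar\Phi\big(\bar\Phi^{-1}(\alpha_i)-(1-\eta)h\big).$$
The function $\psi$ is increasing and concave, and $m^{-1}\sum_iE\alpha_i\le2e^{-h^2/2}$. Hence $m^{-1}\sum_iE\psi(\alpha_i)\le\psi(2e^{-h^2/2})\to0$. ∎

## 4. Localization and the oracle statistics

In Sections 4–6 we rescale so that $\sigma=1$, and write $x=X/\sqrt n$. The assumptions give $t\asymp\log n$, $(1-o(1))t\le\lambda\le Ct$, and
$$P(|\theta_i|\le h\mid i\in S)\le Ch/\sqrt n\qquad(h>0). \tag{3}$$

Let $P_M$ be the projection onto the span of the columns $x_M$, and let $P_M^\perp=I-P_M$. For disjoint $M,U$ with $|M|+|U|\le N$, (A3) gives
$$\kappa\|u\|^2\le\|P_M^\perp x_Uu\|^2\le K\|u\|^2. \tag{4}$$
Put $\chi^2(U)=\|(P_{S\cup U}-P_S)\xi\|^2$. Given $\theta$, this is a chi-square variable with at most $|U\setminus S|$ degrees of freedom.

Write
$$T=S\cap\hat S,\qquad F=\hat S\setminus S,\qquad G=S\setminus\hat S,\qquad D=F\cup G,$$
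and let $s,j,g,d$ be the sizes of $S,F,G,D$. Let $\theta^\circ$ and $\hat\theta$ be the least squares coefficients in the models $S$ and $\hat S$, extended by zero. Put $w=\theta^\circ-\hat\theta$.

Finally, let $\mathcal E_0=\{|s-k|\le C(\sqrt{kt}+t)\}$ with $C$ large. On $\mathcal E_0$ we have $s\le(1/2+o(1))L$.

**Lemma 6.** There is an event $\mathcal E\subset\mathcal E_0$ with $P(\mathcal E^c)=O(n^{-A-1})$ on which:

(a) $\hat S$ minimizes $\mathrm{RSS}_M+\hat\tau\operatorname{pen}(|M|)$ over $|M|\le L$, for some $\hat\tau=\tau+O(n^{-1/5})$;

(b) $d\le d_*:=C(1+kn^{-1/4})$;

(c) $\|\theta_G\|^2+\|w\|^2\le Cdt$.

*Proof.* Let $\eta=1/(8A)$ and $B(h)=\#\{i\in S:|\theta_i|\le h\}$. Define $\mathcal E$ as the intersection of $\mathcal E_0$ with the following events.

(i) $\|\xi\|^2\le2n$ and $|\mathrm{RSS}_S-(n-s)|\le C\sqrt{nt}$.

(ii) $\|(P_{S\cup F'}-P_{S\setminus G'})\xi\|^2\le C(|F'|+|G'|)t$ for all $F'\subset S^c$ and $G'\subset S$.

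(iii) $\chi^2(F')\le(2+\eta)|F'|\log(em/|F'|)+C(|F'|+t)$ for all nonempty $F'\subset S^c$.

(iv) $B(t)\le C(1+kn^{-1/4})$ and $B(n^{1/4})\le n^{4/5}$.

For large enough constants, each fails with probability $O(n^{-A-1})$. For $\mathcal E_0$ and (i), use Bernstein's inequality. For (ii) and (iii), use a union bound and $P(\chi^2_\ell\ge h)\le C^\ell e^{-h/(2+\eta)}$. For (iv), use (3) and the binomial bound $P(B\ge h)\le(eEB/h)^h$.

For known variance take $\hat\tau=1$. For unknown variance take $\hat\tau=\mathrm{RSS}_{\hat S}/n$. The minimizing property in (a) then follows from $\log z\le z-1$.

We first show that $\hat\tau=1+o(1)$ in the unknown-variance case. By (i), (iii) and (A4),
$$\mathrm{RSS}_{\hat S}\ge\mathrm{RSS}_S-\chi^2(F)=n-o(n).$$
If $g\ge2n^{4/5}$, then (iv) gives $\|\theta_G\|^2\ge n^{13/10}$. Thus $\sqrt{\mathrm{RSS}_{\hat S}}\ge\sqrt\kappa\|\theta_G\|-\|\xi\|\ge cn^{13/20}$. This contradicts
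$$n\log(\mathrm{RSS}_{\hat S}/\mathrm{RSS}_S)\le\operatorname{pen}(s)-\operatorname{pen}(|\hat S|)\le Cgt=o(n\log n).$$
So $g<2n^{4/5}$, and the same display gives $\hat\tau\le1+o(1)$.

In either case, put $v_0=(P_{S\cup F}-P_{\hat S})y$. Then $\mathrm{RSS}_{\hat S}-\mathrm{RSS}_S=\|v_0\|^2-\chi^2(F)$, so comparison with $S$ gives
$$\|v_0\|^2+\hat\tau\,[\operatorname{pen}(s-g+j)-\operatorname{pen}(s)]\le\chi^2(F). \tag{5}$$
By (ii), $\|v_0\|^2\le Cdt$. Now (c) follows from (ii), (A3) and the identities
$$P_{\hat S}^\perp x_G\theta_G=v_0-(P_{S\cup F}-P_{\hat S})\xi,\qquad xw=v_0-(P_{S\cup F}-P_S)\xi.$$

If $j\ge1$, the bracket in (5) is at least $(1-o(1))jh_{s+j}-Cgt$. With (iii), this yields
$$j\big[(7/8-o(1))\log n-2\log(1+s/j)\big]\le C(1+g)t.$$
Hence $j\le sn^{-1/4}+C(1+g)$. Also $g\le B(t)+\|\theta_G\|^2/t^2\le B(t)+Cd/t$. These two bounds prove (b).

Finally, $|\mathrm{RSS}_{\hat S}-\mathrm{RSS}_S|\le Cd_*t$. With (i), this gives the estimate of $\hat\tau$ in (a). ∎

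Since $mP(\mathcal E^c)=O(1/n)=o(a)$, the event $\mathcal E^c$ is negligible for every expected count below.

On $\mathcal E_0$ define the oracle statistics
$$\pi_i=\|P^\perp_{S\setminus\{i\}}x_i\|\in[\sqrt\kappa,1],\qquad z_i=\langle P^\perp_{S\setminus\{i\}}x_i,y\rangle/\pi_i.$$
Given $\theta$, we have $z_i\sim N(\pi_i\theta_i,1)$. For $i\in S$, we have $z_i=\pi_i\theta_i^\circ$.

Let $\mathcal I=\{1\le\ell\le m:|\ell-s|\le d_*+1\}$. On $\mathcal E_0$ this lies in $[1,L]$. Set
$$\lambda^-=\tau\min_{\ell\in\mathcal I}\lambda_\ell-2t^{-1/2},\qquad \lambda^+=\tau\max_{\ell\in\mathcal I}\lambda_\ell+2t^{-1/2}.$$
These thresholds are functions of $s$. On $\mathcal E$,
$$\lambda^-+t^{-1/2}\le\hat\tau\lambda_\ell\le\lambda^+-t^{-1/2}\qquad(\ell\in\mathcal I). \tag{6}$$

Define
$$Q^\pm=\{i\notin S:z_i^2\ge\lambda^\pm\},\qquad W=\{i\in S:z_i^2\le\lambda^+\}.$$
Let $\Pi$ be the set of $i\in Q^-$ for which some other $l\in Q^-$ has $|\langle P_S^\perp x_i,P_S^\perp x_l\rangle|>t^{-8}$. Take all these sets to be empty off $\mathcal E_0$.

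**Lemma 7.**

(a) On $\mathcal E_0$, $\lambda^\pm=\lambda+O(\log t)$.

(b) $E|Q^\pm|\asymp b$, and $E|Q^\pm|\sim b$ if $k\to\infty$.

(c) $E|W|\le(1+o(1))a$.

(d) $E|\Pi|=o(b)$.

*Proof.* Put $\Lambda=\max_{\ell\in\mathcal I}|\log(\ell/\lceil k\rceil)|$. By (A5), $|\lambda^\pm-\lambda|\le C\Lambda+o(1)$ on $\mathcal E_0$. Treating $k\ge t^2$ and $k<t^2$ separately gives $\Lambda=O(\log t)$ there. This proves (a).

Every fixed positive moment of $e^\Lambda$ is bounded, by binomial moment bounds and $P(s\le k/2)\le e^{-k/8}$. If $k\to\infty$, then $\Lambda\to0$ in probability. On $\mathcal E_0$ we have $E[|Q^\pm|\mid S]=2(m-s)\bar\Phi(\sqrt{\lambda^\pm})$. Since $h\mapsto\log\bar\Phi(\sqrt h)$ is 1-Lipschitz on $[1,\infty)$, (b) follows by uniform integrability.

For (c), write $z_i=\pi_i\theta_i+\zeta$, where, given $S$, $\zeta$ is standard normal and independent of $\theta_i$. Membership in $W$ implies $|\theta_i|\le(\sqrt{\lambda^+}+|\zeta|)/\pi_i$. By (A1) and (3), for $i\in S$,
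$$P(i\in W\mid S)\le(1+o(1))\rho\sqrt{\lambda/n}\,/\pi_i.$$
By (A3),
$$\pi_i^{-1}-1\le C\|P_{S\setminus\{i\}}x_i\|^2\le C\sum_{l\in S\setminus\{i\}}\langle x_i,x_l\rangle^2.$$
Splitting all columns into blocks of size at most $N$ gives $\sum_{l\le m}\langle x_i,x_l\rangle^2\le K\lceil m/N\rceil$. So, given $i\in S$, the right side above has mean at most $C(p+k/N)\to0$. This proves (c).

For (d), condition on $S$. By (A3), each $i$ has at most $Kt^{16}$ indices $l$ with $|\langle P_S^\perp x_i,x_l\rangle|>t^{-8}$. By (4), distinct null statistics $z_i,z_l$ have correlation at most $1-\kappa$ in absolute value. Considering $z_i\pm z_l$ gives
$$P(i,l\in Q^-\mid S)\le4\bar\Phi\big(\sqrt{\lambda^-/(1-\kappa/2)}\big)\le e^{-ct}\bar\Phi(\sqrt{\lambda^-}).$$
Summing over these pairs proves (d). ∎

## 5. An entropy inequality

In this section, $T,G,D,d,w$ denote arbitrary objects, not necessarily those attached to $\hat S$.

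Fix $T$ with $|T|\le N/2$ and an integer $1\le d\le Nt^{-40}$. For $i,l\notin T$ put $\tilde x_i=P_T^\perp x_i$ and $\Sigma_{il}=\langle\tilde x_i,\tilde x_l\rangle$. For $U\subset T^c$ and $u\in\mathbb R^U$, let
$$H(U,u)=\{i\notin T:\ \|\Sigma_{iU}\|\ge t^{-10}\ \text{ or }\ |\Sigma_{iU}u|\ge t^{-10}\}.$$
Since $\Sigma_{ii}\ge\kappa$, we always have $U\subset H(U,u)$.

A *move* replaces a set $U$ of size at most $d$ by any subset of $H(U,u)$ of size at most $d$, for any $u$ with $\|u\|^2\le dt^{10}$. A set is *$(T,d)$-generated by $\ell$ seeds* if it can be reached in at most $2\sqrt t$ moves from a subset of $T^c$ of size $\ell\le d$. Zero seeds generate only the empty set.

**Lemma 8.** At most $\binom m\ell t^{Cd\sqrt t}$ sets are $(T,d)$-generated by $\ell$ seeds. Also, $|H(U,u)|\le dt^{31}$ for all $U,u$ allowed in a move.

*Proof.* If $|J|\le N$, then $\|\Sigma_{JU}\|_{\rm op}\le K$. Therefore
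$$\sum_{i\in J}\|\Sigma_{iU}\|^2\le K^2d,\qquad\sum_{i\in J}|\Sigma_{iU}u|^2\le K^2\|u\|^2. \tag{7}$$
Thus every subset of $H(U,u)$ of size at most $N$ has size at most $dt^{31}<N$. Hence $|H(U,u)|\le dt^{31}$. The same bound holds for the set $H'(U,u)$ defined with halved thresholds.

Round $u$ toward zero to $\bar u\in t^{-11}\mathbb Z^U$. As $\|\bar u\|_1\le dt^5$, there are at most $t^{Cd}$ possible $\bar u$. By (7), at most $4K^2dt^{-2}\le d/t$ indices satisfy $|\Sigma_{iU}(u-\bar u)|\ge t^{-10}/2$. All other elements of $H(U,u)$ lie in $H'(U,\bar u)$.

A move from $U$ therefore has at most
$$t^{Cd}(et^{31})^d(m+1)^{d/t}\le t^{C'd}$$
outcomes. Iterating proves the lemma. ∎

The next lemma is the main probabilistic input. It says that each weak signal in a generated set, and each $t$ units of noise energy, requires about one seed.

**Lemma 9.** There is a random variable $\Xi\ge0$ with $E\Xi\le Ca$ such that the following holds on $\mathcal E_0$. For every $G\subset S$, every $1\le d\le Nt^{-40}$, and every $U$ that is $(S\setminus G,d)$-generated by $\ell$ seeds,
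$$|U\cap S|+\frac{\chi^2(U)}t\le\ell+C\Big(dt^{-1/4}+\frac{\|\theta_G\|^2}{t^2}+\frac\Xi t\Big).$$

*Proof.* Set $\mathcal Z=0$ off $\mathcal E_0$. On $\mathcal E_0$, let $\mathcal Z$ be the sum, over all such $(G,d,\ell,U)$ with $\ell\ge1$, of
$$\exp\Big\{\frac t2|U\cap G|+\frac{1-1/t}2\chi^2(U)-\frac{t\ell}2-dt^{3/4}-\frac{\|\theta_G\|^2}t\Big\}.$$
Given $\theta$, the chi-square factor has mean at most $t^{d/2}$. By (3),
$$q:=\frac p{1-p}E\big[e^{-\theta_i^2/t}\mid i\in S\big]\le Cp\sqrt{t/n}=C\sqrt t\,e^{-t/2}.$$

In $E\mathcal Z$, reindex the sum over $(S,G)$ by $(T,G)$, where $T=S\setminus G$. The family of generated sets is deterministic once $T,d,\ell$ are fixed. We have
$$P(S=T\cup G)\,E\big[e^{-\|\theta_G\|^2/t}\mid S=T\cup G\big]=P(S=T)\,q^{|G|}.$$
For fixed $T$ and $U$,
$$\sum_{G\subset T^c}q^{|G|}e^{t|U\cap G|/2}\le(1+q)^m(1+qe^{t/2})^d\le e^{mq}(C\sqrt t)^d.$$
Use Lemma 8 and $\sum_TP(S=T)\le1$. This gives
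$$E\mathcal Z\le e^{mq}\sum_{\ell\ge1}\binom m\ell e^{-t\ell/2}\sum_{d\ge1}e^{Cd\sqrt t\log t-dt^{3/4}}\le e^{mq}\big(e^{k/\sqrt n}-1\big)\le e^{Ca}-1.$$

Put $\Xi=\log(1+\mathcal Z)$. Jensen's inequality gives $E\Xi\le Ca$, including when $a\to0$. Every exponent in $\mathcal Z$ is at most $\Xi$. Rearranging, with $U\cap S=U\cap G$ and $\ell\le d$, proves the claim. The case $\ell=0$ is trivial. ∎

**Lemma 10.** Let $D\subset T^c$ with $|D|\le d$, and let $w\in\mathbb R^D$ satisfy $\|w\|^2\le Cdt$. From any $U_0\subset D$ one can reach, in at most $\lceil\sqrt t\rceil$ moves, a set $U$ with $U_0\subset U\subset D$ and
$$|\langle\tilde x_Uw_U,\ \tilde x_{D\setminus U}w_{D\setminus U}\rangle|\le Cdt^{3/4}.$$

*Proof.* Set $U_{h+1}=D\cap H(U_h,w_{U_h})$. These sets increase, so some $h<\lceil\sqrt t\rceil$ satisfies $\|w_{U_{h+1}\setminus U_h}\|^2\le Cd\sqrt t$. Take $U=U_h$. The indices in $U_{h+1}\setminus U_h$ contribute at most $K\|w\|\,\|w_{U_{h+1}\setminus U_h}\|\le Cdt^{3/4}$ to the inner product. Those in $D\setminus U_{h+1}$ contribute at most $t^{-10}\|w\|_1\le d$. ∎

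**Lemma 11.** Let $u$ have at most $d$ coordinates and satisfy $\|u\|^2\le dt^2$. There is a random vector $u^*$ with $\|u^*\|\le t\|u\|$ and $E|\operatorname{supp}u^*|\le2d/t$ such that
$$P\big(|\mu+\langle h,u^*-u\rangle|\ge t^{-10}\big)\ge1/96$$
for every real $\mu$ with $|\mu|\ge t^{-4}$ and every vector $h$ with $\|h\|_\infty\le t^{-8}$.

*Proof.* Keep the coordinates with $|u_l|>t^2$, of which there are at most $d/t^2$. Independently multiply each other coordinate by $t$ with probability $1/t$, and by zero otherwise.

The variable $Z=\mu+\langle h,u^*-u\rangle$ is $\mu$ plus independent centered terms bounded by $t^{-5}\le|\mu|$. If $V$ is its variance, then
$$EZ^4\le8(\mu^4+3V^2+\mu^2V)\le24(EZ^2)^2.$$
The Paley–Zygmund inequality gives $P(Z^2\ge\mu^2/2)\ge1/96$. ∎

## 6. Proof of Theorem 1

Return to the notation of Section 4 and work on $\mathcal E$. Define $\tilde x$ and $\Sigma$ using $T=S\cap\hat S$. By (A3), $d_*t^{100}=o(N)$, so all the size restrictions of Section 5 hold below. Put
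$$r=\epsilon_nd+\Xi/t,\qquad\epsilon_n=t^{-1/4}+(1-\lambda/t)_+\to0.$$

Let $\hat\xi=P_{\hat S}^\perp y$ and $\xi^\circ=P_S^\perp\xi$. Applying $P_T^\perp$ to $\hat\xi=\xi^\circ+xw$ gives
$$\hat\xi=\xi^\circ+\tilde x_Dw_D. \tag{8}$$

Deleting $i\in F$ from $\hat S$ increases the residual sum of squares by at most $\Sigma_{ii}w_i^2$. Adding $i\notin\hat S$ decreases it by at least $\langle\hat\xi,\tilde x_i\rangle^2/\Sigma_{ii}$. Lemma 6(a) and (6) therefore give
$$\Sigma_{ii}w_i^2\ge\lambda^-+t^{-1/2}\qquad(i\in F), \tag{9}$$
$$\langle\hat\xi,\tilde x_i\rangle^2\le\Sigma_{ii}(\lambda^+-t^{-1/2})\qquad(i\notin\hat S). \tag{10}$$
When $d=0$, the exceptional sets bounded below are empty, so Section 5 is needed only for $d\ge1$.

### Step 1. Sets of errors need many seeds

We claim that if $U_0\subset D$ is obtained from $\ell$ seeds in one move, then
$$(1/2+c)|U_0|\le\ell+Cr. \tag{11}$$

Enlarge $U_0$ to the set $U$ of Lemma 10. Put $v=\tilde x_Uw_U$, $j_U=|U\cap F|$ and $g_U=|U\cap G|$.

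The model $\hat S\triangle U$ corrects the errors in $U$. Its span contains $y-(\hat\xi-v)$, because $\hat\theta_i+w_i=0$ for $i\in F$. Comparing $\hat S$ with this model, and using (6) and Lemma 7(a), gives
$$2\langle\hat\xi,v\rangle-\|v\|^2\le\lambda(g_U-j_U)+Cd\log t.$$

Since $v$ lies in the span of $x_{S\cup U}$, we have $\langle\xi^\circ,v\rangle^2\le\chi^2(U)\|v\|^2$. By (8) and Lemma 10, the left side above is at least
$$\|v\|^2+2\langle\xi^\circ,v\rangle-Cdt^{3/4}\ge\tfrac12\|v\|^2-2\chi^2(U)-Cdt^{3/4}.$$
By (4) and (9), $\|v\|^2\ge\kappa\lambda j_U/2$. Hence
$$2\chi^2(U)\ge\lambda\big[(1+\kappa/4)j_U-g_U\big]-Cdt^{3/4}.$$

We may replace $\lambda$ by $t$ at a cost of $C\epsilon_ndt$. If the bracket is positive, this follows from $\lambda\ge(1-\epsilon_n)t$. Otherwise it follows from $\chi^2(U)\ge0$. Consequently,
$$g_U+\chi^2(U)/t\ge|U|/2+\kappa j_U/8-C\epsilon_nd.$$
The left side is also at least $g_U$. Add $\kappa/8$ times this second inequality to the first, and divide by $1+\kappa/8$. Since $\kappa\le1$, we get
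$$g_U+\chi^2(U)/t\ge(1/2+\kappa/18)|U|-C\epsilon_nd.$$
Lemmas 9 and 6(c) bound the left side by $\ell+Cr$. This proves (11).

### Step 2. Most errors do not interact

For $i\in D$ put $\mu_i=\sum_{l\in D\setminus\{i\}}\Sigma_{il}w_l$. We claim that
$$\#\{i\in D:|\mu_i|\ge t^{-4}\}\le Cr. \tag{12}$$

Join distinct $i,l\in D$ by an edge when $|\Sigma_{il}|>t^{-8}$. Let $U_0$ be the set of non-isolated vertices. Two-color a spanning tree of each nontrivial component and keep the smaller color class. This gives at most $|U_0|/2$ seeds from which $U_0$ is reached in one move. By (11), $|U_0|\le Cr$.

Now let $J$ be the set of isolated vertices with $|\mu_i|\ge t^{-4}$. Hold the data fixed, apply Lemma 11 to $u=w_D$, and put $V=\operatorname{supp}u^*$.

For $i\in J$, take $\mu=\mu_i$ and $h_l=\Sigma_{il}1_{\{l\ne i\}}$. With probability at least $1/96$, we have $|\sum_{l\ne i}\Sigma_{il}u_l^*|\ge t^{-10}$. This implies $i\in H(V,u^*)$: directly if $i\notin V$, and automatically if $i\in V$.

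By (11), $|J\cap H(V,u^*)|\le2|V|+Cr$. Averaging over $u^*$ gives $|J|/96\le4d/t+Cr$. This proves (12).

### Step 3. Upper bounds

Let $i\in D$ satisfy $|\mu_i|<t^{-4}$. Since $T\subset S\setminus\{i\}$, we have $\Sigma_{ii}\ge\pi_i^2\ge\kappa$.

If $i\in F$, then (8) gives $0=\langle\hat\xi,\tilde x_i\rangle=\pi_iz_i+\Sigma_{ii}w_i+\mu_i$. By (9),
$$|z_i|\ge\sqrt{\lambda^-+t^{-1/2}}-Ct^{-4}\ge\sqrt{\lambda^-}.$$

If $i\in G$, then $\langle\hat\xi,\tilde x_i\rangle=\Sigma_{ii}\theta_i^\circ+\mu_i$. By (10),
$$|z_i|\le\sqrt{\Sigma_{ii}}\,|\theta_i^\circ|\le\sqrt{\lambda^+-t^{-1/2}}+Ct^{-4}\le\sqrt{\lambda^+}.$$

Thus (12) yields
$$|F\setminus Q^-|+|G\setminus W|\le Cr. \tag{13}$$
In particular, $(1-C\epsilon_n)d\le|Q^-|+|W|+C\Xi/t$. Lemmas 7 and 9 now give $E[d;\mathcal E]=O(a+b)$, and hence $E[r;\mathcal E]=o(a+b)$. Therefore
$$E\,\mathrm{FN}\le a+o(a+b),\qquad E\,\mathrm{FP}\le E|Q^-|+o(a+b). \tag{14}$$

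### Step 4. Lower bound for false positives

Let $J=Q^+\setminus\hat S$. For $i\in J$,
$$\langle\hat\xi,\tilde x_i\rangle=\pi_iz_i+\Sigma_{iD}w_D,\qquad\Sigma_{ii}=\pi_i^2+\|(P_S-P_T)x_i\|^2\le\pi_i^2+\|\Sigma_{iG}\|^2/\kappa.$$
Since $z_i^2\ge\lambda^+$, inequality (10) forces
$$\|\Sigma_{iG}\|\ge t^{-10}\quad\text{or}\quad|\Sigma_{iD}w_D|\ge t^{-4}. \tag{15}$$
In particular $J\subset H(D,w_D)$, so $d':=d+|J|\le2dt^{31}$.

Let $F'=F\cap Q^-$, and apply Lemma 11 to $u=w_{F'}$. Put
$$v^*=\tilde x_Dw_D+P_S^\perp x_{F'}(u^*-u),\qquad V=G\cup(F\setminus F')\cup\operatorname{supp}u^*.$$
Each vector $P_S^\perp x_l-\tilde x_l$ lies in the span of $\tilde x_G$. Hence $v^*=\tilde x_Vw^*$ for some $w^*$, and (4) gives $\|w^*\|^2\le Cdt^3$.

Every $i\in J\setminus\Pi$ lies in $H(V,w^*)$ with probability at least $1/96$. In the first case of (15) this is certain, because $G\subset V$. In the second case it follows from Lemma 11 with $\mu=\Sigma_{iD}w_D$ and $h_l=\langle P_S^\perp x_i,P_S^\perp x_l\rangle$.

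Let $J^*=J\cap H(V,w^*)$. The set $G\cup J^*$ is $(T,d')$-generated by $|V|$ seeds. By (A3),
$$\chi^2(G\cup J^*)\ge K^{-1}\sum_{i\in J^*}\pi_i^2z_i^2\ge ct|J^*|.$$
Lemma 9 therefore gives
$$g+c|J^*|\le g+|F\setminus Q^-|+|\operatorname{supp}u^*|+Cr+Ct^{-1/4}|J|.$$
Average over $u^*$, use (13), and absorb the last term. This yields $|J|\le C(|\Pi|+r)$. By Lemma 7(d),
$$E\,\mathrm{FP}\ge E|Q^+|-o(a+b).$$
With (14) and Lemma 7(b), this proves the formula for false positives.

### Step 5. Lower bound for false negatives

Passing to subsequences, we may assume that either $b\ge ca$ or $b=o(a)$.

In the first case, $E\,\mathrm{FP}\le Cb\le me^{-\lambda/2}$. Lemma 5 and (A1) give $E\,\mathrm{FN}\ge(1-o(1))a$.

Suppose now that $b=o(a)$. Fix $\eta\in(0,1/2)$, allow constants to depend on $\eta$, and put
$$W_\eta=\{i\in S:\ |\theta_i|\le\sqrt\lambda,\ \ |\theta_i^\circ|\le(1-\eta)\sqrt\lambda\}.$$
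Given $\theta$, the error $\theta_i^\circ-\theta_i$ is centered normal with variance at most $1/\kappa$. Therefore $E[|W_\eta|;\mathcal E]\ge(1-2\eta-o(1))a$.

Let $J=W_\eta\cap T$. Deleting $i\in\hat S$ without refitting increases the residual sum of squares by $\hat\theta_i^2$, so $\hat\theta_i^2\ge\lambda^-$. Thus $w_i^2\ge ct$ for $i\in J$. Lemma 6(c) gives $|J|\le Cd$.

Apply Lemma 10 with base $T'=T\setminus J$, ambient set $D'=D\cup J$, size parameter $|D'|$ and starting set $D$. Let $U$ be the resulting set, and put $J_0=D'\setminus U\subset J$.

As in (8), $\hat\xi-\xi^\circ=P_{T'}^\perp x_{D'}w_{D'}$. The vector $P_{T'}^\perp x_{J_0}w_{J_0}$ lies in the span of $x_T$, so it is orthogonal to $\hat\xi-\xi^\circ$. Lemma 10 then gives
$$ct|J_0|\le\|P_{T'}^\perp x_{J_0}w_{J_0}\|^2\le Cdt^{3/4}.$$

Next apply Lemma 9 with $G\cup J$ in place of $G$. We have $\|\theta_{G\cup J}\|^2\le Cdt$, and $U$ is generated by $d$ seeds. Hence $g+|U\cap J|\le d+Cr$.

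Together these bounds give $|J|\le j+Cr$. Since $g\ge|W_\eta|-|J|$, and $E\,\mathrm{FP}=o(a)$ by (14), we obtain $E\,\mathrm{FN}\ge(1-2\eta-o(1))a$. Letting $\eta\downarrow0$ completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

Put $a_0=\rho\sigma k\sqrt{t/n}$. Since $k/\sqrt n=me^{-t/2}$, the normal tail formula gives
$$\frac a{a_0}=\sqrt{\frac\lambda t}\ge1-o(1),\qquad\frac ba\sim\sqrt{\frac2\pi}\,\frac{e^{(t-\lambda)/2}}{\rho\sigma\lambda}. \tag{16}$$

*Proof of Corollary 2.* Any selector with $R\le2a_0$ has $E\,\mathrm{FP}\le2a_0/\delta=me^{-(1+o(1))t/2}$. Lemma 5 therefore gives $R^*\ge(1-o(1))a_0$.

By (16), condition (1) is equivalent to $a\sim a_0$ together with $b=o(a)$. In that case Theorem 1 gives $R\sim a_0$. The corrected mBIC2 penalty satisfies (A5) and has $\lambda=t+O(1)$, so it satisfies (1). Hence $R^*\sim a_0$.

For fixed $\delta$, Theorem 1 gives $R\sim a+\delta\omega_nb$, which proves necessity. ∎

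*Proof of Corollary 3.* All five penalties satisfy (A5). For mBIC3, this follows from $\lambda_\ell=h_\ell+c_0-2+O(1/\ell)$.

By (A4), $k\log(1/p)=o(n)$. Thus $kt/n=(k/n)\log n+o(1)$. Also $\log t=\log\log n+O(1)$. We now apply (1).

* For mBIC, $\lambda=(1-k/n)(t+2\log k+c_0)$. So $\lambda\sim t$ exactly when $\log k=o(\log n)$, and then $\lambda\ge t-O(1)$.
* For mBIC1, $t-\lambda=kt/n+(1-k/n)\log t+O(1)$. Both (1) and the stated condition force $k/n=O(\log t/t)$, and then $(k/n)\log t\to0$. So they are equivalent.
* For mBIC2 and mBIC3, $t-\lambda=kt/n+O(1)$.
* For the corrected criterion, $t-\lambda=O(1)$.

In the critical window, $k\to\infty$ and $\log(1/p)=o(n/k)=o(\log n)$. For mBIC2 this gives $\lambda\sim t\sim\log n$ and $t-\lambda=2\log\log n+x-c_0+o(1)$. Substitution in (16) gives the stated limit. ∎

## 8. Proof of Theorem 4

Put $\varepsilon(h)=\nu(|\beta|\le h\sigma\sqrt{t_\delta/n})$ and $\varepsilon=\varepsilon(1)$. Assumption (S) implies:

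* $\varepsilon\asymp\sqrt{t_\delta/n}$, $\limsup\varepsilon<1$, and $t_\delta\ge\log n-O(1)$;
* $\varepsilon(h)\le C(1+h)\varepsilon$ for all $h>0$, and $\varepsilon(h_n)\sim\varepsilon$ if $h_n\to1$;
* $\liminf\varepsilon(h)/\varepsilon>1$ for fixed $h>1$.

By [5, Theorem 2.1], under (S) the Bayes risk satisfies $R^*\sim k\varepsilon$.

Let $\mathsf p_i$ denote the p-values and $\hat k$ the number of rejections. Let $\hat k_i$ be that number when $\mathsf p_i$ is replaced by $1$. It is independent of $(\beta_i,\mathsf p_i)$. For both procedures, the definitions give
$$\mathsf p_i\le\alpha(\hat k_i+1)/m\ \Rightarrow\ i\text{ is rejected},\qquad \mathsf p_i>\alpha\ \Rightarrow\ \hat k_i=\hat k. \tag{17}$$

We also use the known bound (cf. [1, 10])
$$E\,\mathrm{FP}\le C\alpha k. \tag{18}$$
Here is a proof. BH rejects everything that SD rejects, so consider BH. Let $k_i'$ be its number of rejections when $\mathsf p_i$ is replaced by $0$. Rejection of $i$ implies $\mathsf p_i\le\alpha k_i'/m$.

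Given $S$, the event $k_i'=\ell$ requires at least $\ell-|S|-1$ other null p-values to be at most $\alpha\ell/m$. Their number is binomial with mean at most $\alpha\ell$. For $\ell\ge C(|S|+1)$, this has probability at most $e^{-c\ell}$. Thus $Ek_i'\le Ck$, which proves (18).

**Sufficiency.** Assume (2). By (18), $\delta E\,\mathrm{FP}=o(k\varepsilon)$. It remains to bound the false negatives of SD. We combine (17) with a crossing argument of the kind used in [6].

Let $\Psi$ be the distribution function of an alternative p-value. It is concave, because the likelihood ratio of $|Z_i|$ is increasing. Put $x_0=\alpha p/t_\delta^2$. Then $\bar\Phi^{-1}(x_0/2)\sim\sqrt{t_\delta}$, so dominated convergence gives
$$1-\Psi(x_0)\le E\,\varepsilon\Big(\frac{\bar\Phi^{-1}(x_0/2)+|\xi_1|}{\sqrt{t_\delta}}\Big)=(1+o(1))\varepsilon.$$
In particular, $\Psi(x_0)\ge c$.

Let $\ell_0=\lfloor k/t_\delta^2\rfloor$. For $1\le\ell\le\ell_0$, the number of p-values other than $\mathsf p_i$ that are at most $\alpha\ell/m$ is binomial. By concavity, its mean is at least
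$$(m-1)p\,\Psi(x_0)\frac{\alpha\ell}{mx_0}\ge ct_\delta^2\ell.$$
Hence
$$P(\hat k_i<\ell_0)\le\sum_{\ell\ge1}e^{-ct_\delta^2\ell}=o(n^{-1/2})=o(\varepsilon).$$
If $\hat k_i\ge\ell_0$, then (17) shows that $\mathsf p_i\le x_0$ suffices for rejection. Thus $E\,\mathrm{FN}\le(1+o(1))k\varepsilon$.

**Necessity.** Suppose one of the procedures is ABOS. Then
$$E\,\mathrm{FP}\le2k\varepsilon/\delta\le Cm\sqrt{t_\delta}\,e^{-t_\delta/2}.$$
Lemma 5 gives $E\,\mathrm{FN}\ge(1-o(1))k\varepsilon$, and therefore $\delta E\,\mathrm{FP}=o(k\varepsilon)$. Also, $E\hat k\ge k-E\,\mathrm{FN}\ge ck$.

Let $N_0$ count the null p-values exceeding $\alpha$. Then $N_0\ge cm$ except with probability at most $e^{-cm}$. By (17),
$$E\,\mathrm{FP}\ge\frac\alpha m\sum_iE\big[\hat k_i1_{\{\beta_i=0\}}\big]\ge\frac\alpha mE[\hat kN_0]\ge c\alpha k.$$
Thus $\alpha\delta=o(\varepsilon)$, which is the second condition in (2).

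It follows that $p\alpha\le C\sqrt{t_\delta}\,e^{-t_\delta/2}$, so $\liminf 2\log(1/(p\alpha))/t_\delta\ge1$. Suppose this ratio exceeded $(1+\eta)^4$ along a subsequence, for some $\eta>0$. Then (18) and Lemma 5 would give
$$E\,\mathrm{FN}\ge(1-o(1))k\,\varepsilon(1+\eta)\ge(1+c)k\varepsilon,$$
contradicting ABOS. This proves the first condition in (2). ∎
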